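\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\dist}{dist}
\title{Adjacency of singular points up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Into which collections of singular points can an isolated hypersurface singularity split under deformation? We give sufficient numerical conditions which agree with necessary ones up to a constant factor, in any number $n\ge2$ of variables. (i) For an arbitrary germ and a fixed list of singularity types, we determine how many points of each type can appear together, up to a factor independent of the germ. (ii) For a semiquasihomogeneous germ and arbitrary analytic types, we prove a converse to the semicontinuity of Teissier's numbers $\mu^{(k)}$. (iii) For an arbitrary germ, we prove a converse to the semicontinuity of the spectrum when the prescribed points are ordinary or, for $n=2$, semiquasihomogeneous. In (ii) and (iii) the factor depends only on $n$.
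\end{abstract}

\section*{Introduction}

The ground field is $\C$. A \emph{singular germ} is a holomorphic germ $f:(\C^n,0)\to(\C,0)$, $n\ge2$, with an isolated critical point.

\medskip
{\bf The problem and the main results}. We say that $f$ \emph{splits} into $g_1,\dots,g_r$ if $\{f=0\}$ has arbitrarily small deformations with exactly $r$ singular points, analytically equivalent to $\{g_1=0\},\dots,\{g_r=0\}$. To decide when this happens is the adjacency problem, which goes back to Arnold \cite{Ar1}. For simple germs the answer is read off the Dynkin diagram \cite{Ly}. For plane curves there are criteria and constructions for special kinds of deformations: linear ones \cite{AR}, $\delta$-constant ones \cite{Ke}, and those fixing the free infinitely near points \cite{FPP}.

For general $f$ the main tools have been obstructions. Let $\mu^{(k)}(f)$ be the Milnor number of the restriction of $f$ to a generic $k$-plane. Normalize the spectrum of $f$ to lie in $(0,n)$, and let $\sigma_f(t)$ count the spectral numbers $\le t$ with multiplicities. If $f$ splits into $g_1,\dots,g_r$, then
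\begin{gather}
\sum_i\mu(g_i)\le\mu(f),\qquad \max_i\mu^{(k)}(g_i)\le\mu^{(k)}(f),\quad 1\le k<n,\label{teis}\\
\sum_i\sigma_{g_i}(t)\le\sigma_f(t),\quad t>0.\label{spec}
\end{gather}
For (\ref{teis}) see \cite{Te1}. Inequality (\ref{spec}) is the semicontinuity of the spectrum, conjectured by Arnold \cite{Ar2} and proved by Varchenko and Steenbrink \cite{Va,St}.

The closest earlier results in the opposite direction concern the global problem. Plane curves of degree $d$ with prescribed singularities exist when the total Milnor number is at most a constant times $d^2$. This is due to Greuel, Lossen and Shustin \cite{GLS} for topological types, and to Shustin \cite{Sh} for analytic types. Rescaling such a curve gives a deformation of a binary form of degree $d$, so these theorems reverse (\ref{teis}), up to a constant, for certain homogeneous germs in two variables. Nodal deformations of an ordinary multiple point in higher dimension are studied in \cite{Kl}. Our aim is to obtain sufficient conditions of the correct order for arbitrary germs.

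Let $S$ be a singularity type. Pull back the equations of the closure of $S$ in the jet space by the jet extension of $f$, and let $\nu_S(f)$ be the colength of the resulting ideal. Given types $S_1,\dots,S_p$, we prove (Theorem \ref{t1}, section \ref{s22}) that, for $f$ to split into $r_1$ points of type $S_1$, \dots, $r_p$ points of type $S_p$,
$$r_a\le\nu_{S_a}(f)\ \text{ for all $a$ is necessary},\qquad
Cr_a\le\nu_{S_a}(f)\ \text{ for all $a$ is sufficient}.$$
Here $C$ depends on the types but not on $f$. For example, every germ with Tjurina number $\tau$ splits into $[c_n(\tau-1)]$ cusps, where $c_n>0$ depends only on $n$.

In the next two results the constant depends only on $n$. If $f$ is semiquasihomogeneous, it splits into any germs $g_i$ satisfying
$$C\sum_i\mu(g_i)\le\mu(f),\qquad C\max_i\mu^{(k)}(g_i)\le\mu^{(k)}(f),\quad 1\le k<n$$
(Theorem \ref{t2}, section \ref{s32}). If $f$ is arbitrary and the $g_i$ are ordinary multiple points, or $n=2$ and the $g_i$ are semiquasihomogeneous, then the condition
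$$\sum_i\sigma_{g_i}(Ct)\le\sigma_f(t),\quad t>0,$$
is sufficient. We derive this converse to (\ref{spec}) from a sufficient condition that applies to all $f$ and all $g_i$ (Theorem \ref{t3}, section \ref{s41}). Along the way we show that every reduced plane curve germ is adjacent to $A_k$ for all $k<\mu/4$ (Theorem \ref{t4}, section \ref{s42}).

We do not optimize the constants. Theorems \ref{t2} and \ref{t3} say nothing when the multiplicity of $f$ is below a bound depending on $n$, whereas Theorems \ref{t1} and \ref{t4} have no such limitation. Some restriction on the germs is needed in both converse statements, as the examples in section \ref{s5} show.

\medskip
{\bf Outline of the method}. There are three constructions.

First, among the points where the jet of $f$ is close to $S$ we choose Fekete points, i.e., points maximizing an interpolation determinant. Their Lagrange polynomials grow slowly enough to allow all the jets to be corrected at once. The number of points is estimated by Lech's inequality \cite{Le}, or by the subadditivity of multiplier ideals \cite{DEL}.

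Second, as in \cite{Sh}, we encode an analytic type by a zero-dimensional scheme and move it in its isomorphism class. We need a limit of such schemes on which $f$ vanishes; compare \cite{AR} for this use of Hilbert schemes. We reach it by degenerations of monomial ideals which shorten their staircases, in the spirit of the collisions of Hirschowitz and \'Evain \cite{Hi,Ev}.

Third, in the plane we apply Brian\c con's theorem \cite{Br} at each infinitely near point of $f$. This gathers contributions from all branches of the resolution tree into a few long singularities.

\section{Deformations and invariants of singular points}

\subsection{Types and splitting}
Put $\ko=\C\{x_1,\dots,x_n\}$, with maximal ideal $\mm$. For an ideal $I$ we write $\ell(I)=\dim\ko/I$ for its colength, $e(I)$ for its multiplicity and $\overline I$ for its integral closure. The Jacobian ideal of $f$ is $J(f)$, and $\mt(f)$ is the order of $f$ at $0$. Let $j^k_zf\in J^k=\ko/\mm^{k+1}$ be the $k$-jet of $x\mapsto f(z+x)$.

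A \emph{type} is a nonempty constructible set $S\subset J^k$, invariant under coordinate changes and multiplication by units, such that every germ with $k$-jet in $S$ is a singular germ. One may always increase $k$. By finite determinacy each analytic type is a type in this sense. So is the class of all ordinary $m$-fold points.

The germ $f$ \emph{splits into} $S_1,\dots,S_r$ if the semiuniversal deformation of $\{f=0\}$ has fibres, arbitrarily close to the central one, with exactly $r$ singular points, of types $S_1,\dots,S_r$. A germ appearing in such a list stands for its analytic type.

\begin{lemma}\label{vers}
Let $\kg_1,\dots,\kg_p$ be collections of types. Suppose that some deformation of a singular germ $f$ has fibres arbitrarily close to the central one with distinct singular points $z_1,\dots,z_p$ tending to $0$ (and possibly other singular points), such that the germ at $z_j$ splits into $\kg_j$. Then $f$ splits into the union of the $\kg_j$.
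\end{lemma}

\begin{proof}
The deformation is induced from the semiuniversal one. By openness of versality, the base of the latter, near any point close to $0$, maps submersively onto the product of the semiuniversal bases of the singular points of the corresponding fibre \cite{Te3}. Choose the required fibre in the factor of each $z_j$, and smooth fibres in the other factors.
\end{proof}

In particular, a singular germ whose jet lies in the closure $\overline S$ splits into $S$.

\subsection{Spectrum and sectional Milnor numbers}
For $0<t<1$ the multiplier ideal $\kj(f^t)\subset\ko$ is integrally closed, and
\begin{equation}\label{budur}
\sigma_f(t)=\ell(\kj(f^t))
\end{equation}
(see \cite{Bu,La}). Since $\kj(f^1)=(f)$, the subadditivity theorem \cite{DEL} gives
\begin{equation}\label{subadd}
f\in\kj(f^{1/N})^N,\quad N=1,2,\dots
\end{equation}
We use two results of Teissier \cite{Te1,Te2}. For a generic $k$-plane $H$ one has $\mu^{(k)}(f)=e(J(f)\ko_H)$. Further, the sequence $1,\mu^{(1)},\dots,\mu^{(n)}$ is logarithmically convex, so
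\begin{equation}\label{logconv}
\mu^{(k)}(f)\le\mu(f)^{k/n}.
\end{equation}
Denote by $\ell_k(I)$ the colength of $I\ko_H$ for a generic $k$-plane $H$.

\begin{lemma}\label{det}
Let $g$ be a singular germ. Every element of $g+J(g)^3$ is right equivalent to $g$, and $\ell_k(J(g)^3)\le\binom{k+2}2\mu^{(k)}(g)$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
The first statement is a case of Tougeron's theorem. If $h\in J(g)^3$, then $h$ and its partial derivatives lie in $\mm J(g)$. By Nakayama's lemma $J(g+th)=J(g)$ for all $t$, and the homotopy method trivializes the family $g+th$.

For the second, $J(g)\ko_H$ contains the complete intersection ideal $J(g|_H)$, whose cube has colength $\binom{k+2}2\mu(g|_H)$.
\end{proof}

\section{Interpolation near a singular point}

\subsection{Lagrange polynomials}
Let $\fa=(h_1,\dots,h_m)\subset\mm$ have finite colength, and let $K\ge1$ be an integer. Fix a small closed ball $B$ in which $0$ is the only common zero of the $h_i$. Put
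$$\fa^{1/K}=\{u\in\ko: u^K\in\overline\fa\},\qquad
\Omega_\eps(\fa)=\{z\in B:\max_i|h_i(z)|\le\eps^K\}.$$
The compact sets $\Omega_\eps(\fa)$ shrink to the origin as $\eps\to0$. For a nonconstant holomorphic arc $\gamma$ through $0$, put $v_\gamma=\min_i\ord(h_i\circ\gamma)$. By the valuative criterion for integral dependence,
\begin{equation}\label{val}
u\in\fa^{1/K}\quad\Longleftrightarrow\quad\ord(u\circ\gamma)\ge v_\gamma/K\ \text{ for all }\gamma.
\end{equation}
So $\fa^{1/K}$ is an ideal, and its $K$-th power lies in $\overline\fa$. Hence $K^ne(\fa^{1/K})\ge e(\fa)\ge\ell(\fa)$. Lech's inequality $e(I)\le n!\,\ell(I)$ \cite{Le} now gives
\begin{equation}\label{lech}
\ell(\fa^{1/K})\ge\frac{\ell(\fa)}{n!\,K^n}.
\end{equation}
Write $\|u\|$ for the sum of the absolute values of the coefficients of a polynomial $u$.

\begin{lemma}\label{lagr}
Let $V$ be a space of polynomials complementary to $\fa^{1/K}$ in $\ko$. There is $\eps_0>0$ with the following property. For every $0<\eps<\eps_0$ and every subspace $U\subset V$, of dimension $r$, there are $z_1,\dots,z_r\in\Omega_\eps(\fa)$ and $L_1,\dots,L_r\in U$ with
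$$L_i(z_j)=\delta_{ij},\qquad\|L_i\|\le1/\eps.$$
\end{lemma}

\begin{proof}
Let $\lambda_{\gamma,j}(u)$ be the $j$-th Taylor coefficient of $u\circ\gamma$. By (\ref{val}), the functionals $\lambda_{\gamma,j}$ with $j<v_\gamma/K$ span the dual of $V$. Choose a basis among them. Each of the chosen arcs maps a disc of radius $\mathrm{const}\cdot\eps^{K/v_\gamma}$ into $\Omega_\eps(\fa)$. Cauchy's inequality gives
$$\sup_{\Omega_\eps(\fa)}|u|\ge\mathrm{const}\cdot\eps^{jK/v_\gamma}|\lambda_{\gamma,j}(u)|.$$
The finitely many exponents $jK/v_\gamma$ are all less than $1$. Thus, for small $\eps$,
\begin{equation}\label{norm}
\sup_{\Omega_\eps(\fa)}|u|\ge\eps\|u\|\quad\text{for all }u\in V.
\end{equation}
Take a basis $u_1,\dots,u_r$ of $U$ and points $z_j\in\Omega_\eps(\fa)$ maximizing $|\det(u_i(z_j))|$. The maximum is positive by (\ref{norm}). By Cramer's rule the corresponding Lagrange basis satisfies $|L_i|\le1$ on $\Omega_\eps(\fa)$. Apply (\ref{norm}) to $L_i$.
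\end{proof}

To interpolate jets we use the polynomial $Q_s(u)$ of degree $2s-1$ determined by
$$Q_s\equiv0\pmod{u^s},\qquad Q_s\equiv1\pmod{(u-1)^s}.$$

\subsection{Splitting into points of fixed types}\label{s22}
For a type $S\subset J^k$, let $\fa_S(f)\subset\ko$ be the ideal generated by the germs $z\mapsto P(j^k_zf)$, where $P$ runs over the polynomials vanishing on $S$. Put
$$\nu_S(f)=\ell(\fa_S(f)).$$
Since $\fa_S(f)\supset(f)+J(f)$, we have $\nu_S(f)\le\tau(f)$. For ordinary $m$-fold points, $\fa_S(f)$ is generated by the derivatives of $f$ of order $<m$. For $A_2$ it is generated by $f$, $J(f)$ and the Hessian. The Hessian spans the socle of $\ko/J(f)$, so $\nu_{A_2}(f)\ge\tau(f)-1$.

\begin{theorem}\label{t1}
For any types $S_1,\dots,S_p$ in $n$ variables there is a constant $C$ such that the following holds for every singular germ $f$ and all integers $r_1,\dots,r_p\ge0$. Let $\kg$ consist of $r_a$ copies of $S_a$, $a=1,\dots,p$.

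(1) If $f$ splits into $\kg$, then $r_a\le\nu_{S_a}(f)$ for all $a$.

(2) If $Cr_a\le\nu_{S_a}(f)$ for all $a$, then $f$ splits into $\kg$.
\end{theorem}

\begin{proof}
(1) Let $f_t$ be the semiuniversal family. The equations $P(j^k_zf_t)=0$, for $P$ vanishing on $S_a$, define a space finite over the base. Its central fibre has length $\nu_{S_a}(f)$, and its fibre over $t$ contains all points of type $S_a$ on $\{f_t=0\}$. The length of the fibres is upper semicontinuous.

(2) {\bf Step 1}. Place all the types in one space $J^k$. Each $\overline S_a$ is a cone, so its ideal has homogeneous generators $P_{a,l}$. By the \L ojasiewicz inequality there is an integer $\theta\ge1$ such that, for all $a$,
$$\dist(\xi,\overline S_a)^\theta\le\mathrm{const}\cdot\max_l|P_{a,l}(\xi)|$$
on the unit ball of $J^k$. By homogeneity the same exponent works on any bounded set. Put
$$D=2k+1,\qquad K=\theta(pD+1),\qquad C=p\,n!\,K^n.$$
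These numbers do not depend on $f$.

Order the types so that $r_1\le\dots\le r_p$, and skip below all $a$ with $r_a=0$. Write $\fa_a=\fa_{S_a}(f)$ and choose a polynomial complement $V_a$ to $\fa_a^{1/K}$. By (\ref{lech}),
\begin{equation}\label{dimV}
\dim V_a\ge pr_a\ge r_1+\dots+r_a.
\end{equation}
By the choice of $K$,
\begin{equation}\label{close}
\dist(j^k_zf,\overline S_a)=O(\eps^{pD+1})\quad\text{for }z\in\Omega_\eps(\fa_a).
\end{equation}
Here and below the implied constants may depend on $f$, but not on $\eps$.

{\bf Step 2}. We construct functions $f_0=f,f_1,\dots,f_p$, depending on $\eps$, with two properties:
\begin{itemize}
\item $f_a-f$ is a polynomial of degree bounded independently of $\eps$, and its norm is $O(\eps^{(p-a)D+1})$;
\item there are $r_1+\dots+r_a$ distinct marked points such that, for each $b\le a$, the jet of $f_a$ lies in $\overline S_b$ at $r_b$ of them, chosen in $\Omega_\eps(\fa_b)$.
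\end{itemize}
Suppose that $f_{a-1}$ is given. By (\ref{dimV}) there is a subspace $U\subset V_a$ of dimension $r_a$ whose elements vanish at all points marked so far. Lemma \ref{lagr} supplies points $z_i\in\Omega_\eps(\fa_a)$ and polynomials $L_i\in U$. The points $z_i$ are new, since $L_i(z_i)=1$.

By (\ref{close}) and the bound on $f_{a-1}-f$, there are polynomials $T_i$ of degree $\le k$ and norm $O(\eps^{(p-a+1)D+1})$ with $j^k_{z_i}(f_{a-1}+T_i)\in\overline S_a$. Put
$$f_a=f_{a-1}+\sum_{i=1}^{r_a}Q_{k+1}(L_i)\,T_i.$$
The $k$-jets at the old points are unchanged, and the $k$-jet at $z_i$ is that of $f_{a-1}+T_i$. The norm bound follows from $\|Q_{k+1}(L_i)\|=O(\eps^{-D})$.

As $\eps\to0$, the functions $f_p$ tend to $f$ in a finite-dimensional family, and the marked points tend to $0$. Lemma \ref{vers} completes the proof.
\end{proof}

\subsection{Splitting into multiple points}
When the multiplicities are unbounded, the constant must not grow with the number of different types. We achieve this by using a separate $\eps$ for each multiplicity.

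\begin{proposition}\label{mult}
Let $m_1\ge\dots\ge m_r\ge2$ be integers, each dividing the preceding one. If
\begin{equation}\label{multcond}
\sum_{m_i\ge s}\Big(\frac{m_i}s\Big)^n\le\sigma_f\Big(\frac1{3s}\Big)\quad\text{for all }s\in\{m_1,\dots,m_r\},
\end{equation}
then $f$ splits into ordinary points of multiplicities $m_1,\dots,m_r$.
\end{proposition}

\begin{proof}
By Lemma \ref{vers}, it is enough to add to $f$ arbitrarily small polynomials of bounded degree so as to create distinct points of multiplicities $\ge m_i$, arbitrarily close to $0$. We treat the values $s$ in decreasing order. Suppose that this can be done for all $m_i>s$.

Put $\fa=\kj(f^{1/(3s)})$ and $K=1$. Then $\fa^{1/K}=\fa$, and a complement $V$ has dimension $\sigma_f(1/(3s))$ by (\ref{budur}). By (\ref{subadd}), the derivatives of $f$ of order $<s$ lie in $\fa^{2s+1}$. They are therefore $O(\eps^{2s+1})$ on $\Omega_\eps(\fa)$.

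Given $\eps$, use the induction assumption to choose $f'$ with $\|f'-f\|\le\eps^{2s+1}$ and with points $y_i$, $|y_i|<\eps$, of multiplicities $\ge m_i$ for all $m_i>s$. Vanishing to order $b=m_i/s$ at $y_i$ imposes at most $\binom{b+n-1}n\le b^n$ linear conditions. By (\ref{multcond}), there is a subspace $U\subset V$ of dimension $\#\{i:m_i=s\}$ whose elements vanish to order $m_i/s$ at each $y_i$.

Take $z_j$ and $L_j$ from Lemma \ref{lagr}. This is allowed because $\eps_0$ does not depend on $U$. The Taylor polynomial $T_j$ of $f'$ at $z_j$ of degree $s-1$ has norm $O(\eps^{2s+1})$. Put
$$f''=f'-\sum_jQ_s(L_j)\,T_j.$$
This function has multiplicity $\ge s$ at each $z_j$. It still has multiplicity $\ge m_i$ at $y_i$, since $L_j^s$ divides $Q_s(L_j)$. Finally, $\|f''-f\|=O(\eps^2)$.
\end{proof}

An ordinary $m$-fold point has the spectral number $n/m$. So, by (\ref{spec}) and Proposition \ref{mult}, the largest number of such points into which $f$ splits lies between $\sigma_f(1/(3m))$ and $\sigma_f(n/m)$.

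\section{Limits of zero-dimensional schemes. Semiquasihomogeneous germs}

Throughout this section $0<a_1\le\dots\le a_n$ are real numbers. Let $F_a\subset\ko$ be the ideal generated by the monomials $x^\alpha$ with $\sum\alpha_i/a_i\ge1$.

\subsection{Degeneration of staircases}
The \emph{staircase} of a monomial ideal of finite colength is the set $E\subset\N^n$ of exponents of the monomials outside the ideal. Put $E_k=E\cap(\N^k\times0)$. Let $W_i(E)$ be the largest $i$-th coordinate of a point of $E$; it is attained on the $i$-th axis. Denote the standard basis vectors by $\mathbf e_i$. A \emph{degeneration} of an ideal is a limit, in the Hilbert scheme, of its images under coordinate changes. A degeneration of a degeneration is again a degeneration.

\begin{lemma}\label{move}
Let $i<k$ and $N\ge1$. The ideal with staircase $E$ degenerates to a monomial ideal whose staircase $E'$ has the following properties:

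(a) if $\alpha\in E'$ and $\alpha_i=0$, then $\alpha+j(\mathbf e_i-N\mathbf e_k)\in E$ for all integers $0\le j\le\alpha_k/N$;

(b) $|E'_l|=|E_l|$ for $l\ge k$;

(c) $W_i(E')\le W_i(E)+W_k(E)/N$, and $W_l(E')\le W_l(E)$ for $l\ne i$.
\end{lemma}

\begin{proof}
Substitute $x_i\mapsto x_i+x_k^N$, then $x_i\mapsto tx_i$, and let $t\to0$. Partition the monomials into strings $\{x^\alpha z^j:0\le j\le\alpha_k/N\}$, where $\alpha_i=0$ and $z=x_i/x_k^N$. The two substitutions preserve the span of each string, and act on it by $z\mapsto z+1$ and $z\mapsto tz$.

Suppose that the ideal contains exactly $b$ monomials of a string, with exponents $j_1,\dots,j_b$. The matrix $\big(\binom{j_l}p\big)$, $1\le l\le b$, $0\le p<b$, is nonsingular by Vandermonde's formula. Hence the span of the $(z+1)^{j_l}$ has a basis $z^p+O(z^b)$, $0\le p<b$. Its limit is the span of $1,z,\dots,z^{b-1}$.

Thus $x^\alpha$ lies outside the limit ideal only if $b=0$, which is (a). Also, $E$ and $E'$ have equally many points on each string. This gives (b), and (c) for all coordinates but the $k$-th. For the $k$-th, apply (a) to $W_k(E')\mathbf e_k$.
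\end{proof}

Put $\eta=1/(2n^2)$. Fix $c=c(n)\in(0,1)$ so small that
\begin{equation}\label{choice}
\Lambda_k:=\Big(\frac{k!\,4^kc}\eta\Big)^{1/(k-1)}\le\eta\big(1-2^{-1/(k-1)}\big),\quad 2\le k\le n.
\end{equation}

\begin{lemma}\label{short}
Let $2\le k\le n$ and $|E_k|\le c\,a_1\cdots a_k$. The ideal with staircase $E$ degenerates to one with a staircase $E'$ such that $|E'_l|=|E_l|$ for $l\ge k$ and
$$W_k(E')\le\eta a_k,\qquad W_i(E')\le W_i(E)+\eta a_i,\quad i<k.$$
\end{lemma}

\begin{proof}
Suppose that $W=W_k(E)>\eta a_k$. Put
$$\lambda=\Big(\frac{k!\,4^kc\,a_k}W\Big)^{1/(k-1)}<\Lambda_k,\qquad N_i=\Big\lceil\frac W{\lambda a_i}\Big\rceil,\quad i<k.$$
Since $\lambda a_i\le\eta a_k<W$, we have $N_i\le2W/(\lambda a_i)$. Apply Lemma \ref{move} with $N=N_i$ for $i=1,\dots,k-1$ in turn. In this round each $W_i$, $i<k$, increases by at most $\lambda a_i$.

Let $w$ be the new value of $W_k$. Start from the point $w\mathbf e_k$ and apply (a) for $i=k-1,\dots,1$. Since $E$ is a staircase, we find that $E_k$ contains every $\alpha\in\N^k$ with
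$$N_1\alpha_1+\dots+N_{k-1}\alpha_{k-1}+\alpha_k\le w.$$
The number of such points is at least the volume $w^k/(k!\,N_1\cdots N_{k-1})$ of this simplex. Therefore
$$w^k\le k!\,c\,a_k\,(2W/\lambda)^{k-1}=W^k/2^{k+1},$$
and so $w<W/2$.

Repeat the round until $W_k\le\eta a_k$. The number $|E_k|$ does not change. The successive values of $\lambda$ stay below $\Lambda_k$ and grow by a factor of at least $2^{1/(k-1)}$. By (\ref{choice}), their sum is at most $\eta$.
\end{proof}

For ideals $I_1,\dots,I_r\subset\mm$ of finite colength, let $\Iso(I_1,\dots,I_r)$ be the set of subschemes of $\C^n$ with $r$ components, the $j$-th of which is defined by $I_j$ in some local coordinates.

\begin{proposition}\label{box}
Suppose that
$$\max_j\ell_k(I_j)\le c\,a_1\cdots a_k,\quad 1\le k<n,\qquad\sum_j\ell(I_j)\le c\,a_1\cdots a_n.$$
Then the closure of $\Iso(I_1,\dots,I_r)$ in the Hilbert scheme contains a monomial scheme at the origin whose ideal contains $F_a$.
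\end{proposition}

\begin{proof}
{\bf Step 1}. Consider one ideal $I=I_j$, and let $\mm^M\subset I$, $M\ge2$. Take generic linear coordinates, substitute $x_i\mapsto t^{M^i}x_i$, and let $t\to0$. Monomials of degree $<M$ have distinct weights, and those in $x_1,\dots,x_k$ weigh less than all the others. So the limit is a monomial ideal, and passing to the limit commutes with restriction to $x_{k+1}=\dots=x_n=0$. Its staircase thus satisfies $|E_k|=\ell_k(I)$ for all $k$.

In particular, $W_1(E)\le ca_1\le\eta a_1$. Apply Lemma \ref{short} for $k=2,\dots,n-1$. We obtain a degeneration of $I_j$ whose staircase $E^{(j)}$ has $W_i\le(n-1)\eta a_i$ for $i<n$.

{\bf Step 2}. Place the $j$-th of these monomial schemes at $(0,\dots,0,jt)$, $t\ne0$. Their union lies in the closure of $\Iso(I_1,\dots,I_r)$. Let $h_j(\beta)$ be the number of points of $E^{(j)}$ over $\beta\in\N^{n-1}$. The ideal of the union is
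$$\bigoplus_\beta x_1^{\beta_1}\cdots x_{n-1}^{\beta_{n-1}}\prod_j(x_n-jt)^{h_j(\beta)}\,\C[x_n].$$
Its limit at $t=0$ is monomial, with column heights $\sum_jh_j(\beta)$. The bounds on $W_i$, $i<n$, therefore persist.

Now apply Lemma \ref{short} with $k=n$. The final staircase has $W_i\le n\eta a_i$ for all $i$. Each of its points satisfies $\sum\alpha_i/a_i\le n^2\eta<1$.
\end{proof}

\subsection{A converse to the semicontinuity of $\mu^{(k)}$}\label{s32}
Put $C_0=\binom{n+2}2/c$.

\begin{proposition}\label{weighted}
A singular germ $f\in F_a$ splits into any singular germs $g_1,\dots,g_r$ such that
$$C_0\max_i\mu^{(k)}(g_i)\le a_1\cdots a_k,\quad 1\le k<n,\qquad C_0\sum_i\mu(g_i)\le a_1\cdots a_n.$$
\end{proposition}

\begin{proof}
By Lemma \ref{det} and Proposition \ref{box}, there are schemes $Z_l\in\Iso(J(g_1)^3,\dots,J(g_r)^3)$ converging, as $l\to\infty$, to a monomial scheme $Z$ on which $f$ vanishes. Let $V$ be the span of the monomials in the staircase of $Z$. For large $l$, restriction $V\to\ko_{Z_l}$ is bijective. Let $p_l\in V$ agree with $f$ on $Z_l$. Since $f$ defines a holomorphic section of the tautological bundle near $Z$, vanishing at $Z$, we have $p_l\to0$.

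Choose $h_l\in V$ which, on the $i$-th component of $Z_l$ and in its local coordinates, agrees with $g_i$, for all $i$. Choose $t_l\ne0$ with $t_lh_l\to0$. Then $f-p_l+t_lh_l$ tends to $f$, and its germ at the $i$-th point lies in $t_l(g_i+J(g_i)^3)$. Lemmas \ref{det} and \ref{vers} finish the proof.
\end{proof}

A singular germ is \emph{semiquasihomogeneous} if, in some coordinates, it equals $f_0+f_1$, where $f_0$ has an isolated critical point and weighted degree $1$ for some weights $1/a_1,\dots,1/a_n$, and all terms of $f_1$ have higher weighted degree. Each variable occurs in $f_0\in\mm^2$, so all $a_i>1$.

\begin{theorem}\label{t2}
There is $C=C(n)$ such that a semiquasihomogeneous germ $f$ splits into any singular germs $g_1,\dots,g_r$ satisfying
$$C\sum_i\mu(g_i)\le\mu(f),\qquad C\max_i\mu^{(k)}(g_i)\le\mu^{(k)}(f),\quad1\le k<n.$$
\end{theorem}

\begin{proof}
We have $f\in F_a$. By Proposition \ref{weighted}, we may take $C=2^nC_0$ once we show that $\mu^{(k)}(f)\le2^ka_1\cdots a_k$ for $k\le n$.

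Put $\rho(x)=\max_i|x_i|^{a_i}$. By weighted homogeneity and compactness of $\{\rho=1\}$,
$$\sum_i\rho^{1/a_i}|\partial f_0/\partial x_i|\ge\mathrm{const}\cdot\rho.$$
The same sum for $f_1$ is $o(\rho)$. Hence $|\nabla f|\ge\mathrm{const}\cdot\rho$ near $0$, and so $x_i^{\lceil a_i\rceil}\in\overline{J(f)}$. The functions $x_1,\dots,x_k$ are coordinates on a generic $k$-plane $H$. Thus
$$\mu^{(k)}(f)=e(J(f)\ko_H)\le\lceil a_1\rceil\cdots\lceil a_k\rceil\le2^ka_1\cdots a_k.$$
\end{proof}

\section{A converse to the semicontinuity of the spectrum}

\subsection{The theorem and the case $n\ge3$}\label{s41}
Define the \emph{size} of a singular germ $g$ by
$$w(g)=\mt(g)\quad\text{if }n=2,\qquad w(g)=\mu(g)^{1/n}\quad\text{if }n\ge3.$$

\begin{theorem}\label{t3}
There are constants $C$ and $C'$, depending only on $n$, with the following properties. Let $f,g_1,\dots,g_r$ be singular germs in $n$ variables.

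(1) The germ $f$ splits into $g_1,\dots,g_r$ if
\begin{equation}\label{main}
\sum_{w(g_i)\ge s}\mu(g_i)\le s^n\,\sigma_f\Big(\frac1{Cs}\Big)\quad\text{for all }s\ge1.
\end{equation}

(2) Let all $g_i$ be ordinary multiple points, or let $n=2$ and all $g_i$ be semiquasihomogeneous. Then $f$ splits into $g_1,\dots,g_r$ if
\begin{equation}\label{conv}
\sum_i\sigma_{g_i}(C't)\le\sigma_f(t)\quad\text{for all }t>0.
\end{equation}
\end{theorem}

\begin{proof}[Proof of (1) for $n\ge3$]
Let $C_1\ge2C_0$ be a power of $2$. Put $C=3C_1$ and
$$m_i=C_1\,2^{[\log_2w(g_i)]}\ge C_0\,w(g_i).$$
If $s\ge1$ is a power of $2$, then $m_i\ge C_1s$ exactly when $w(g_i)\ge s$. Also $m_i^n\le C_1^n\mu(g_i)$. So (\ref{main}) implies (\ref{multcond}), and $f$ splits into ordinary points of multiplicities $m_i$. By (\ref{logconv}) and Proposition \ref{weighted} with $a_1=\dots=a_n=m_i$, the $i$-th of them splits into $g_i$. Apply Lemma \ref{vers}.
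\end{proof}

\subsection{Plane curves and curvilinear ideals}\label{s42}
Let $n=2$, and let $f\in\mm$ be reduced. Below, $q$ runs over the origin $0$ and the points of $\{f=0\}$ infinitely near to it. The multiplicity of the strict transform at $q$ is $m_q$. The \emph{successors} of $q$ are the points of the strict transform on the exceptional curve obtained by blowing up $q$. Their multiplicities add up to at most $m_q$.

An ideal is \emph{curvilinear} if it equals $(y,x^N)$ in some coordinates; $N=0$ is allowed. We use three classical facts about ideals of finite colength in $\C\{x,y\}$.
\begin{itemize}
\item Every such ideal is a limit of curvilinear ideals of the same colength (Brian\c con \cite{Br}).
\item A product of integrally closed ideals is integrally closed (Zariski; see \cite{HS}, Chapter 14).
\item An integrally closed ideal of order $k$ has colength $\binom{k+1}2$ plus the sum of the colengths of its transforms at the points of the first exceptional curve (Hoskin--Deligne; see the same chapter).
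\end{itemize}

\begin{proposition}\label{tree}
Let $s_1,\dots,s_p\ge2$ and $k_{q,j}\ge0$ be integers, with finitely many $k_{q,j}$ nonzero. Suppose that, for all $q$ and $j$,
\begin{equation}\label{budget}
\sum_ls_lk_{q,l}\le m_q,\qquad k_{q,j}\ge\#\{\text{successors $q'$ of $q$ with }k_{q',j}>0\}.
\end{equation}
Put $N_j=\sum_q\binom{k_{q,j}+1}2$.

(1) The germ $f$ is a coefficientwise limit of germs lying in ideals $\prod_j\fc_j^{s_j}$, where $\fc_j$ is a varying curvilinear ideal of colength $N_j$.

(2) Suppose that all $N_j>0$, and that every singular germ in $(y,x^{N_j})^{s_j}$ splits into a collection $\kg_j$. Then $f$ splits into the union of the $\kg_j$.
\end{proposition}

\begin{proof}
The ideals in (1) contain a fixed power of $\mm$. So we may always assume that the approximating germs differ from $f$ by polynomials of bounded degree.

(1) We use induction on the number of points $q$ at which some $k_{q,j}$ is positive. If there are none, there is nothing to prove. Otherwise the origin is such a point, by (\ref{budget}).

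{\bf Step 1}. Choose coordinates so that $x=0$ is not tangent to the curve. Up to a unit,
$$f=\prod_qx^{d_q}P_q(x,y/x),\qquad\sum_qd_q=m_0.$$
Here $q$ runs over the successors of $0$, and $P_q(x,y_1)$ is the Weierstrass polynomial of the strict transform at $q$, of degree $d_q$ in $y_1=y/x$.

Let $N_{q,j}$ be the contribution to $N_j$ of $q$ and the points infinitely near to $q$. By (\ref{budget}), it is positive exactly when $k_{q,j}>0$. By induction, $P_q$ is a limit of germs lying in ideals $\prod_j\fc_{q,j}^{s_j}$, with $\fc_{q,j}$ curvilinear of colength $N_{q,j}$ at $q$. After a linear change at $q$ close to the identity, we may assume that
$$\fc_{q,j}=(y_1-\varphi_{q,j}(x),\,x^{N_{q,j}}).$$
By the preparation theorem with parameters, we may also take the approximating germs to be monic polynomials $P'_q$ of degree $d_q$ in $y_1$. Then the germs
$$f'=\prod_qx^{d_q}P'_q(x,y/x)\in\mm^{m_0},$$
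multiplied by the original unit, approximate $f$.

{\bf Step 2}. Let $b_j\le k_{0,j}$ be the number of successors $q$ of $0$ with $N_{q,j}>0$. Put
$$I_j=\mm^{k_{0,j}-b_j}\prod_{q:\,N_{q,j}>0}\big(y-x\varphi_{q,j}(x),\,x^{N_{q,j}+1}\big).$$
This ideal is integrally closed, has order $k_{0,j}$, and has transforms $\fc_{q,j}$. Its colength is therefore $\binom{k_{0,j}+1}2+\sum_qN_{q,j}=N_j$.

On the blow-up, with exceptional curve $E$, the ideal $\prod_jI_j^{s_j}$ generates the sheaf
$$\ko\Big(-\sum_js_jk_{0,j}\,E\Big)\prod_{q,j}\fc_{q,j}^{s_j}.$$
This sheaf contains $f'$, because $\sum_js_jk_{0,j}\le m_0$. Hence $f'$ is integral over $\prod_jI_j^{s_j}$, and by Zariski's theorem it belongs to this product.

Write $f'$ as a finite sum of products of elements of the $I_j$. By Brian\c con's theorem, each $I_j$ is the limit of a sequence of curvilinear ideals of colength $N_j$. Every element of $I_j$ is then a limit of elements of these ideals. Replacing the factors accordingly proves (1).

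(2) By Lemma \ref{vers}, it is enough to split each approximating germ $f'\in\prod_j\fc_j^{s_j}$ from (1). Write $f'=\sum_l\prod_ju_{l,j}$ with $u_{l,j}\in\fc_j^{s_j}$. Choose distinct vectors $v_j\in\C^2$, and consider the deformation
$$\sum_l\prod_ju_{l,j}(z-tv_j).$$
For small $t\ne0$ it has isolated singular points at the $tv_j$, and the germ at $tv_j$ lies in a translate of $\fc_j^{s_j}$. Apply Lemma \ref{vers} again.
\end{proof}

\begin{theorem}\label{t4}
A singular germ $f$ in two variables splits into $A_k$ whenever $1\le k<\mu(f)/4$.
\end{theorem}

\begin{proof}
Take $p=1$, $s_1=2$ and $k_{q,1}=[m_q/2]$. Then (\ref{budget}) holds, and
$$N=N_1\ge\sum_q\frac{m_q(m_q-1)}8=\frac{\delta(f)}4\ge\frac{\mu(f)}8.$$
Adding a small nonzero multiple of $y^2+x^{2N}$ to a germ in $(y,x^N)^2$ gives a germ of type $A_{2N-1}$. This splits into $A_k$ for every $k\le2N-1$. Apply Proposition \ref{tree}(2).
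\end{proof}

\subsection{Proof of Theorem \ref{t3}(1) for $n=2$}
For $s>1$ put $M(s)=\sum_{m_q\ge s}m_q^2$.

\begin{lemma}\label{vol}
$s^2\sigma_f(1/s)\le M(s)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the blow-up of all points $q$ with $m_q\ge s$, and let $E_q$ be the total transforms of the exceptional curves. For $D=\{f=0\}$ we have $\pi^*D=\widetilde D+\sum m_qE_q$ and $K_\pi=\sum E_q$. The divisor $\widetilde D/s$ has multiplicity $<1$ everywhere, so its multiplier ideal is trivial (\cite{La}, 9.5.13). The birational transformation rule (\cite{La}, 9.2.33) gives
$$\kj(f^{1/s})=\pi_*\big(\kj(\pi^*D/s)\otimes\ko(K_\pi)\big)\supset\pi_*\ko\Big(-\sum_qn_qE_q\Big),\qquad n_q=\lceil m_q/s\rceil-1.$$
Imposing the virtual multiplicities $n_q$ one point at a time requires at most $\sum n_q(n_q+1)/2\le\sum(m_q/s)^2$ linear conditions. Now use (\ref{budur}).
\end{proof}

Let $C\ge8C_0$ be a power of $2$. By (\ref{main}) and Lemma \ref{vol},
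\begin{equation}\label{demand}
\sum_{\mt(g_i)\ge s}\mu(g_i)\le\frac{M(Cs)}{C^2},\quad s\ge1.
\end{equation}

{\bf Step 1}. We group the $g_i$ by the scales at which $M$ doubles. Let $u_1\ge2$ be the largest power of $2$ not exceeding $\max_i\mt(g_i)$. Then $M(Cu_1)>0$ by (\ref{demand}). Given $u_j$, let $u_{j+1}$ be the largest power of $2$ with
$$2\le u_{j+1}<u_j,\qquad M(Cu_{j+1})\ge2M(Cu_j).$$
If there is none, put $p=j$ and $u_{p+1}=1$. Also put $u_0=\infty$. For $1\le j\le p$ define
$$\kg_j=\{g_i:2u_{j+1}\le\mt(g_i)<2u_j\},\qquad T_j=\{q:Cu_j\le m_q<Cu_{j-1}\}.$$
The $\kg_j$ partition the given collection, and the $T_j$ are disjoint. By the maximality of $u_{j+1}$ we have $M(2Cu_{j+1})<2M(Cu_j)$. Together with (\ref{demand}) and the doubling of $M$, this gives
\begin{equation}\label{group}
\sum_{g\in\kg_j}\mu(g)\le\frac2{C^2}M(Cu_j)\le\frac4{C^2}\sum_{q\in T_j}m_q^2.
\end{equation}

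{\bf Step 2}. Put $s_j=Cu_j/4$. Say that $q$ \emph{leads to} $T_j$ if some point of $T_j$ equals $q$ or is infinitely near to $q$. Let $b_{q,j}$ be the number of successors of $q$ that lead to $T_j$, and put
$$k_{q,j}=\begin{cases}b_{q,j}+[m_q/(2s_j)],&q\in T_j,\\ b_{q,j},&q\notin T_j.\end{cases}$$
Then $k_{q,j}>0$ exactly when $q$ leads to $T_j$. So the second condition in (\ref{budget}) holds.

If $q'$ leads to $T_j$, then $s_j\le m_{q'}/4$. The $s_j$ are distinct powers of $2$, so for fixed $q'$ the sum of these $s_j$ is at most $m_{q'}/2$. Summing over the successors of $q$ gives $\sum_js_jb_{q,j}\le m_q/2$. Since $q$ lies in at most one $T_j$, the first condition in (\ref{budget}) follows.

{\bf Step 3}. For real $z\ge1$ one has $\binom{[z]+1}2\ge z^2/4$. Hence, by (\ref{group}),
$$s_j^2N_j\ge\frac1{16}\sum_{q\in T_j}m_q^2\ge\frac{C^2}{64}\sum_{g\in\kg_j}\mu(g)\ge C_0\sum_{g\in\kg_j}\mu(g).$$
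Each $T_j$ is nonempty, so $N_j>0$. For $g\in\kg_j$ we also have $C_0\,\mu^{(1)}(g)<2C_0u_j\le s_j$. By Proposition \ref{weighted} with $(a_1,a_2)=(s_j,s_jN_j)$, every singular germ in $(y,x^{N_j})^{s_j}$ splits into $\kg_j$. Proposition \ref{tree}(2) completes the proof.\qed

\subsection{Proof of Theorem \ref{t3}(2)}
It is enough to show that each $g=g_i$ satisfies
\begin{equation}\label{lower}
\sigma_g(6n/s)\ge\mu(g)/s^n,\quad1\le s\le w(g).
\end{equation}
Indeed, with $C'=6nC$, inequality (\ref{conv}) at $t=1/(Cs)$ then gives (\ref{main}). Put $m=\mt(g)$. In both cases of the theorem $s\le m$.

Let $g$ be ordinary. Its spectrum consists of the $\mu(g)=(m-1)^n$ numbers $(i_1+\dots+i_n)/m$ with $1\le i_l\le m-1$. Those with all $i_l\le\lceil(m-1)/s\rceil$ are at most $2n/s$. This proves (\ref{lower}).

Let $n=2$, and let $g$ be semiquasihomogeneous with weights $1/a_1\ge1/a_2$. For $s\le6$ the left side of (\ref{lower}) equals $\mu(g)$, so assume $s>6$. We have $\mu(g)=(a_1-1)(a_2-1)$. The spectral numbers below $1$ are the sums $i/a_1+j/a_2<1$ with $i,j\ge1$.

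The principal part of $g$ is reduced, so it contains a monomial $x_1^b$ or $x_1^bx_2$. Hence $a_1\ge m-1\ge s/2$. For $i\le\lceil a_1/s\rceil$ and $j\le\lceil a_2/s\rceil$ we get $i/a_1+j/a_2\le6/s<1$. There are at least $a_1a_2/s^2$ such pairs.\qed

\section{Limits of the converse statements: examples}\label{s5}

Let $h(x,y)$ be a reduced form of degree $m\ge2$, not divisible by $x$. Put $g=h^2+x^{2N}$ with $N\gg m$.

\emph{Theorem \ref{t2} fails for arbitrary $f$, whatever the constant.} Take $f=g$. Then $\mu^{(1)}(f)=2m-1$, and $\mu(f)\to\infty$ with $N$. The derivatives of $h^2$ of order $\le2$ generate an ideal of finite colength, and for large $N$ those of $f$ generate the same ideal. By Theorem \ref{t1}(1), the number of triple points into which $f$ splits stays bounded as $N\to\infty$.

\emph{Theorem \ref{t3}(2) fails for arbitrary $g_i$, whatever the constant.} Given $C'\ge1$, choose integers $a>2C'$, $m\ge a$ and $b\ge4C'm$. Put
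$$f=(y^a+x^L)(x^b+y^b),\qquad L\gg N.$$
We check that $\sigma_g(t)\le\sigma_f(t/C')$ for all $t$. The origin is the only point, proper or infinitely near, at which $g$ has multiplicity $>2$. By the proof of Lemma \ref{vol}, $\kj(g^t)=\ko$ for $t<1/(2m)$. For $1/(2m)\le t<1/2$ the same proof and $\mt(f)\ge4C'm$ give
$$\kj(g^t)\supset\mm^{\lceil2mt\rceil-1}\supset\mm^{[4mt]-1}\supset\kj(f^{t/C'}).$$
For $t\ge1/2$ it suffices to note that $\sigma_f(1/(2C'))\to\infty$ with $L$, because $a>2C'$.

Nevertheless $f$ does not split into $g$. The colength of $(f)+J(f)+\mm^N$ is an upper semicontinuous invariant of the analytic type. For $f$ it is at most $(a-1)N+O(1)$, uniformly in $L>N$. For $g$ it is at least $\ell((h)+\mm^N)\ge mN-m^2$, which is greater for large $N$.

\begin{thebibliography}{99}
\bibitem{AR} M. Alberich-Carrami\~nana and J. Ro\'e, Enriques diagrams and adjacency of planar curve singularities. {\it Canad. J. Math.} {\bf 57} (2005), 3--16.
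\bibitem{Ar1} V. I. Arnold, Normal forms for functions near degenerate critical points, the Weyl groups of $A_k,D_k,E_k$ and Lagrangian singularities. {\it Funct. Anal. Appl.} {\bf 6} (1972), 254--272.
\bibitem{Ar2} V. I. Arnold, On some problems in singularity theory. {\it Proc. Indian Acad. Sci. Math. Sci.} {\bf 90} (1981), 1--9.
\bibitem{Br} J. Brian\c con, Description de $\mathrm{Hilb}^n\C\{x,y\}$. {\it Invent. Math.} {\bf 41} (1977), 45--89.
\bibitem{Bu} N. Budur, On Hodge spectrum and multiplier ideals. {\it Math. Ann.} {\bf 327} (2003), 257--270.
\bibitem{DEL} J.-P. Demailly, L. Ein and R. Lazarsfeld, A subadditivity property of multiplier ideals. {\it Michigan Math. J.} {\bf 48} (2000), 137--156.
\bibitem{Ev} L. \'Evain, La fonction de Hilbert de la r\'eunion de $4^h$ gros points g\'en\'eriques de $\mathbb P^2$ de m\^eme multiplicit\'e. {\it J. Algebraic Geom.} {\bf 8} (1999), 787--796.
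\bibitem{FPP} J. Fern\'andez de Bobadilla, M. Pe Pereira and P. Popescu-Pampu, On the generalized Nash problem for smooth germs and adjacencies of curve singularities. arXiv:1501.06898.
\bibitem{GLS} G.-M. Greuel, C. Lossen and E. Shustin, Plane curves of minimal degree with prescribed singularities. {\it Invent. Math.} {\bf 133} (1998), 539--580.
\bibitem{Hi} A. Hirschowitz, La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables. {\it Manuscripta Math.} {\bf 50} (1985), 337--388.
\bibitem{HS} C. Huneke and I. Swanson, {\it Integral Closure of Ideals, Rings, and Modules}. Cambridge Univ. Press, 2006.
\bibitem{Ke} D. Kerner, On the equi-normalizable deformations of singularities of complex plane curves. arXiv:0805.4083.
\bibitem{Kl} R. Kloosterman, Nodal deformations of hypersurfaces with an ordinary $m$-fold point. arXiv:2609.18313.
\bibitem{La} R. Lazarsfeld, {\it Positivity in Algebraic Geometry II}. Springer, 2004.
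\bibitem{Le} C. Lech, Note on multiplicities of ideals. {\it Ark. Mat.} {\bf 4} (1960), 63--86.
\bibitem{Ly} O. V. Lyashko, Geometry of bifurcation diagrams. {\it J. Soviet Math.} {\bf 27} (1984), 2736--2759.
\bibitem{Sh} E. Shustin, Analytic order of singular and critical points. {\it Trans. Amer. Math. Soc.} {\bf 356} (2004), 953--985; arXiv:math/0209043.
\bibitem{St} J. H. M. Steenbrink, Semicontinuity of the singularity spectrum. {\it Invent. Math.} {\bf 79} (1985), 557--565.
\bibitem{Te1} B. Teissier, Cycles \'evanescents, sections planes et conditions de Whitney. {\it Ast\'erisque} {\bf 7--8} (1973), 285--362.
\bibitem{Te2} B. Teissier, Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es (appendix to a paper of D. Eisenbud and H. Levine). {\it Ann. of Math.} {\bf 106} (1977), 38--44.
\bibitem{Te3} B. Teissier, The hunting of invariants in the geometry of discriminants. In: {\it Real and Complex Singularities (Oslo, 1976)}, Sijthoff and Noordhoff, 1977, 565--678.
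\bibitem{Va} A. N. Varchenko, On semicontinuity of the spectrum and an upper estimate for the number of singular points of a projective hypersurface. {\it Soviet Math. Dokl.} {\bf 27} (1983), 735--739.
\end{thebibliography}
\end{document}
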